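\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,geometry,hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\AF}{\mathsf{AF}}
\newcommand{\AFW}{\mathrm{AF}(\W)}
\newcommand{\T}{T_{\max}}
\newcommand{\K}{K_{\max}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\lift}{\boxslash}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Decomposable weak equivalences]{Characterizing model structures with decomposable weak equivalences}
\author{Claude}
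\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N40; 18B35; 06B25}

\begin{document}

\begin{abstract}
Mazur, Osorno, Roitzheim, Santhanam, Van Niel and Zapata Castro determined which wide decomposable subcategories of a finite lattice are the weak equivalences of a model structure. We solve the same problem for every category with finite limits and colimits. This answers a question of Droz and Zakharevich about weak equivalences defined by a functor to a preorder. We also show that two model structures with the same decomposable weak equivalences are joined by a zigzag of three identity Quillen equivalences, and that three is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A homotopy theory usually comes as a category $\C$ with a class $\W$ of weak equivalences. Deciding whether $\W$ belongs to a model structure is hard, and complete answers are known in few settings.

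Lattices are one such setting. There the weak equivalences always form a \emph{wide decomposable subcategory}: a subcategory containing every object, in which $g\circ f\in\W$ forces $f,g\in\W$ \cite{DZ21}. On a finite total order every such subcategory occurs \cite{BOOR}. On a finite lattice, Mazur, Osorno, Roitzheim, Santhanam, Van Niel and Zapata Castro \cite[Theorem 5.8]{MORSVZ} show that $\W$ occurs exactly when it satisfies the following condition, which they phrase using covering relations.
\begin{itemize}
\item[(F)] Every morphism of $\W$ is a composite $p\circ i$, where all pushouts of $i$ and all pullbacks of $p$ lie in $\W$.
\end{itemize}
They also show that the possible classes of acyclic fibrations form an interval of transfer systems \cite[Theorem 4.20]{MORSVZ}.

Decomposability makes sense in any category. The weak equivalences of a model category are decomposable precisely when its homotopy category is a preorder (Remark~\ref{rem:preorder}), and this can happen when $\C$ is far from being a poset. So the two questions answered in \cite{MORSVZ} have general forms.
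\begin{itemize}
\item For an arbitrary category with finite limits and colimits, when does a wide decomposable subcategory $\W$ extend to a model structure?
\item When it does, how are the different extensions related?
\end{itemize}
Droz and Zakharevich \cite[Section 1]{DZ15} posed the first question for the class of morphisms inverted by a functor to a preorder, a class which is always wide and decomposable. They settled three special cases and left the general case open.

We answer both questions. Let $P(\C)$ be the lattice obtained by ordering the objects of $\C$ by the existence of a morphism. Then $\W$ descends to $P(\C)$. Call $c\in P(\C)$ \emph{central} if, in $P(\C)$, all pullbacks of $\W$-arrows out of $c$ and all pushouts of $\W$-arrows into $c$ lie in $\W$. Let $H$ be the set of connected components of $\W$, with the preorder generated by the morphisms of $\C$.

\begin{theorem*}[Theorems \ref{thm:main}, \ref{thm:F} and \ref{thm:local}]
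Let $\C$ have finite limits and colimits, and let $\W$ be a wide decomposable subcategory. The following are equivalent.
\begin{enumerate}
\item $\W$ is the class of weak equivalences of a model structure on $\C$.
\item Its image is the class of weak equivalences of a model structure on $P(\C)$.
\item There is an order-preserving choice of a central element in each component.
\end{enumerate}
If $\W$ has no infinite ascending or descending chain in $P(\C)$, these conditions are equivalent to \textup{(F)}. If just one of the two chain conditions holds, or if $H$ has the Freese--Nation property, the words ``order-preserving'' can be omitted from \textup{(3)}.
\end{theorem*}

The case of a finite lattice is \cite[Theorem 5.8]{MORSVZ}. Neither chain condition alone makes (F) sufficient (Example~\ref{ex:onechain}). The Freese--Nation property, which every countable poset has, is the weakest hypothesis on $H$ that allows the last conclusion (Proposition~\ref{prop:sharp}).

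\begin{theorem*}[Theorems \ref{thm:zigzag} and \ref{thm:interval}]
Any two model structures on $\C$ with the same decomposable weak equivalences $\W$ are joined by a zigzag of three identity Quillen equivalences, through model structures with weak equivalences $\W$. If $\C$ is a lattice, there are a largest and a smallest class of acyclic fibrations if and only if conditions \textup{(Min)} and \textup{(Max)} of Section~\ref{sec:background} hold.
\end{theorem*}

Two steps do not always suffice, even on a complete total order (Proposition~\ref{prop:three}). Droz and Zakharevich obtained identity zigzags for posets under extra hypotheses and asked for them in general \cite[Introduction]{DZ21}. They are also known for the category of sets \cite[Theorem 5.2]{AB}. Our theorem provides them whenever the homotopy category is a preorder, and so on every lattice. We make no claim about weak equivalences that are not decomposable.

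Apart from \cite{MORSVZ} and \cite{DZ15}, the closest earlier work is \cite{DZ21}. When $\C$ is itself a lattice, the equivalence of (1) and (3) above is a reformulation of their Theorem B on choices of centers, and the case of countable $H$ is a version of their Theorem C. Our central elements play the role of their proto-centers, and our cofibrant objects are modelled on their semi-cofibrant objects. The arguments involving the Freese--Nation property adapt those of \cite{FN78,FN15} on order-preserving sections of lattice epimorphisms. Other recent papers remain within preorders: \cite{SS} prescribes the fibrant and cofibrant objects, and \cite{CGMNRT,MR} study Bousfield localization.

\subsection{Organization}
Section~\ref{sec:background} fixes terminology and passes from $\C$ to $P(\C)$. Section~\ref{sec:wfs} decides when a weak factorization system supplies the acyclic fibrations for a given $\W$, and compares the resulting model structures. Section~\ref{sec:we} characterizes the possible $\W$. Section~\ref{sec:examples} gives applications to graphs and the examples showing sharpness.

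\section{Decomposable Subcategories and Model Structures}\label{sec:background}

In this section we recall the facts about model structures that we use, and we relate decomposable subcategories to lattices.

Throughout, $\C$ has finite limits and colimits, with initial object $\varnothing$ and terminal object $*$. We regard $\C$ as small with respect to some universe and use the axiom of choice. Lattices have a least element $0$ and a greatest element $1$. As in \cite{DZ15,DZ21,MORSVZ}, factorizations need not be functorial.

For a class $S$ of morphisms, $S^\lift$ and ${}^\lift S$ denote the morphisms with the right and the left lifting property against $S$.

\begin{definition}
A \emph{weak factorization system} is a pair $(L,R)$ with $L={}^\lift R$ and $R=L^\lift$ such that every morphism is of the form $pi$ with $i\in L$ and $p\in R$. We call $R$ a \emph{right class}. A \emph{model structure} is a triple $(\W,\mathsf C,\mathsf F)$ such that $\W$ satisfies two-out-of-three and both $(\mathsf C\cap\W,\mathsf F)$ and $(\mathsf C,\mathsf F\cap\W)$ are weak factorization systems. A class $\W$ occurring in a model structure is a \emph{weak equivalence set}.
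\end{definition}

\begin{lemma}[{\cite[Section 14.1]{MP}, \cite[Section 5]{DS}}]\label{lem:standard}
\leavevmode
\begin{enumerate}
\item If $f=pi$ and $f\in\{i\}^\lift$, then $f$ is a retract of $p$. If $L$ and $R$ are closed under retracts, $R\subseteq L^\lift$, and every morphism lies in $R\circ L$, then $(L,R)$ is a weak factorization system.
\item In a model category, a morphism is a weak equivalence if and only if it is invertible in $\Ho(\C)=\C[\W^{-1}]$. If $N$ is cofibrant and $Z$ is fibrant, every morphism $N\to Z$ of $\Ho(\C)$ comes from a morphism of $\C$.
\end{enumerate}
\end{lemma}

Write $X\le Y$ if there is a morphism $X\to Y$. Identifying $X$ with $Y$ when $X\le Y\le X$ gives a poset $P=P(\C)$. It is a lattice, with meets induced by products and joins by coproducts. If $\C$ is a lattice, then $P=\C$.

\begin{lemma}\label{lem:descend}
Taking preimages under $\C\to P$ is a bijection from the wide decomposable subcategories of $P$ to those of $\C$. These subcategories satisfy two-out-of-three and are closed under retracts.
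\end{lemma}

\begin{proof}
Let $\W\subseteq\C$ be wide and decomposable. It contains the identities, and hence all split monomorphisms and split epimorphisms. Let $f\colon X\to Y$ lie in $\W$. Since $f=\mathrm{pr}\circ(1,f)$, the projection $\mathrm{pr}\colon X\times Y\to Y$ lies in $\W$. Any $h\colon X\to Y$ equals $\mathrm{pr}\circ(1,h)$ with $(1,h)$ split monic, so $h\in\W$. By decomposability, $\W$ therefore contains every morphism $X'\to Y'$ with $X\le X'$ and $Y'\le Y$.

In particular, membership in $\W$ depends only on the image in $P$. Composable arrows of $P$ lift to composable morphisms of $\C$, so the image of $\W$ is a wide decomposable subcategory. Conversely, the preimage of such a subcategory is wide and decomposable. Two-out-of-three is immediate, and a retract $X'\to Y'$ of $f$ has $X\le X'$ and $Y'\le Y$.
\end{proof}

\begin{remark}\label{rem:preorder}
The weak equivalences of a model category are decomposable if and only if $\Ho(\C)$ is a preorder. In a preorder both factors of an isomorphism are invertible, which gives one direction. For the other, the fold map $X\sqcup X\to X$ is a split epimorphism, hence a weak equivalence. So the two inclusions of $X$ agree in $\Ho(\C)$, and so do any two parallel morphisms of $\C$. Now apply Lemma~\ref{lem:standard}(2).
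\end{remark}

From now on $\W$ is a wide decomposable subcategory of $\C$, and we use the same letter for its image in $P$. We write $x\sim y$ if $x$ and $y$ lie in the same \emph{component}, that is, if they are joined by a zigzag in $\W$. We write $x\preceq y$ if there is a zigzag from $x$ to $y$ whose backward arrows lie in $\W$. This induces a preorder on the set $H$ of components. By Lemma~\ref{lem:standard}(2), in any model structure with weak equivalences $\W$,
\begin{equation}\label{eq:rigid}
N\text{ cofibrant},\quad Z\text{ fibrant},\quad N\preceq Z\qquad\Longrightarrow\qquad N\le Z. \tag{$\dagger$}
\end{equation}

A \emph{transfer system} on $P$ is a wide subcategory closed under pullbacks, or equivalently under the operations $-\wedge z$. A \emph{cotransfer system} is the dual notion. Put
\begin{align*}
\T&=\{x\to y\mid (x\wedge z\to y\wedge z)\in\W\text{ for all }z\in P\},\\
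\K&=\{x\to y\mid (x\vee z\to y\vee z)\in\W\text{ for all }z\in P\}.
\end{align*}
These are the largest transfer system and the largest cotransfer system on $P$ inside $\W$, as in \cite{MORSVZ}. Both are decomposable because $\W$ is. The next two conditions take the place of finiteness.

\begin{condition}\leavevmode
\begin{itemize}
\item[(Min)] For each $x\in P$ there is a least element $x_\flat$ with $(x_\flat\to x)\in\T$.
\item[(Max)] For each $x\in P$ there is a greatest element $x^\sharp$ with $(x\to x^\sharp)\in\K$.
\end{itemize}
\end{condition}

We say that $\W$ satisfies the \emph{descending chain condition} (DCC) if $P$ has no infinite sequence $x_0>x_1>\cdots$ with every $x_{n+1}\to x_n$ in $\W$. The \emph{ascending chain condition} (ACC) is dual.

\begin{lemma}\label{lem:right}
Let $R$ be a transfer system on $P$. If the set
\[R(x,y)=\{m\ge x\mid (m\to y)\in R\}\]
has a least element whenever $x\le y$, then $R$ is a right class. This hypothesis holds if $R\subseteq\W$ and $\W$ satisfies DCC. In particular DCC implies \textup{(Min)}, and dually ACC implies \textup{(Max)}.
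\end{lemma}

\begin{proof}
Let $m$ be least in $R(x,y)$. Suppose $(a\to b)\in R$ with $x\le a$ and $m\le b$. Then $(a\wedge m\to m)\in R$, so $a\wedge m\in R(x,y)$ and $m\le a$. Thus $(x\to m)\in{}^\lift R$. Retracts in a poset are trivial, so Lemma~\ref{lem:standard}(1) applies.

The set $R(x,y)$ contains $y$ and is closed under binary meets. If $R\subseteq\W$, all arrows between its elements lie in $\W$. Under DCC it therefore has a minimal element, which is least. For (Min), consider $\T(0,x)$.
\end{proof}

For finite $P$, this recovers the fact that every transfer system is a right class \cite{FOOQW}.

\section{From Weak Factorization Systems to Model Structures}\label{sec:wfs}

A model structure with weak equivalences $\W$ is determined by its acyclic fibrations. In this section we study the set $\AFW$ of classes that arise in this way, ordered by inclusion. An inclusion in $\AFW$ makes the identity functor a Quillen equivalence.

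The key point is that, for decomposable $\W$, the second factorization can be built from fibrant replacements alone. Given a weak factorization system $(L,R)$, call an object $Z$ \emph{$L$-fibrant} if $Z\to *$ lies in $(L\cap\W)^\lift$. The proof below combines a variant of the factorization in \cite[Section 3]{DZ15} with the retract argument used for intermediate model structures \cite{Jardine}.

\begin{theorem}\label{thm:recognition}
Let $(L,R)$ be a weak factorization system on $\C$ with $R\subseteq\W$. Then $R\in\AFW$ if and only if every object has a morphism in $\W$ to an $L$-fibrant object.
\end{theorem}

\begin{proof}
Fibrant replacement gives necessity. For sufficiency put $\mathsf F=(L\cap\W)^\lift$, so that $R\subseteq\mathsf F\cap\W$.

Given $f\colon X\to Y$, choose $w\colon X\to Z$ in $\W$ with $Z$ $L$-fibrant. Factor $(f,w)\colon X\to Y\times Z$ as $pi$ with $i\in L$ and $p\in R$. Since $w=\mathrm{pr}_Z\,p\,i$, decomposability gives $i\in\W$. The projection $\mathrm{pr}_Y$ is a pullback of $Z\to *$, so it lies in $\mathsf F$. Hence $f=(\mathrm{pr}_Y\,p)\,i$ lies in $\mathsf F\circ(L\cap\W)$. By Lemmas~\ref{lem:standard}(1) and~\ref{lem:descend}, $(L\cap\W,\mathsf F)$ is a weak factorization system.

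Finally let $f\in\mathsf F\cap\W$, and write $f=pi$ with $i\in L$ and $p\in R$. Then $i\in L\cap\W$, so $f$ is a retract of $p$. Thus $\mathsf F\cap\W=R$.
\end{proof}

The following consequence extends \cite[Proposition 4.17]{MORSVZ} to all categories.

\begin{corollary}\label{cor:up}
If $R\in\AFW$ and $R'$ is a right class with $R\subseteq R'\subseteq\W$, then $R'\in\AFW$.
\end{corollary}

\begin{proof}
Since ${}^\lift R'\subseteq{}^\lift R$, every ${}^\lift R$-fibrant object is ${}^\lift R'$-fibrant.
\end{proof}

We next need weak factorization systems that can be built without a small object argument. We borrow the idea of a projective class from relative homological algebra, see \cite{CH}.

\begin{definition}
A class $\A$ of objects is a \emph{covering class} if each object $Y$ admits a morphism $q_Y\colon QY\to Y$ in $\W$, with $QY\in\A$, through which every morphism from an object of $\A$ to $Y$ factors. We put $R_\A=\{\varnothing\to N\mid N\in\A\}^\lift$.
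\end{definition}

\begin{lemma}\label{lem:cover}
If $\A$ is a covering class, then $R_\A$ is a right class contained in $\W$. A factorization of $f\colon X\to Y$ is given by
\[X\xrightarrow{\ \iota\ }X\sqcup QY\xrightarrow{(f,q_Y)}Y.\]
\end{lemma}

\begin{proof}
A morphism with target $Y$ lies in $R_\A$ if and only if $q_Y$ factors through it. Hence $(f,q_Y)\in R_\A$, and $R_\A\subseteq\W$ by decomposability. The inclusion $\iota$ is a pushout of $\varnothing\to QY$, so it lies in ${}^\lift R_\A$.
\end{proof}

For example, the cofibrant objects of a model structure with weak equivalences $\W$ form a covering class $\A$, and $R_\A$ contains its acyclic fibrations. This lets us compare any two model structures.

\begin{theorem}\label{thm:zigzag}
Let $M_1$ and $M_2$ be model structures on $\C$ with weak equivalences $\W$ and acyclic fibrations $\AF_1$ and $\AF_2$. Let $\A$ be the class of cofibrant objects of $M_2$. Then every term of
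\[\AF_1\ \supseteq\ \AF_1\cap R_\A\ \subseteq\ R_\A\ \supseteq\ \AF_2\]
belongs to $\AFW$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cover} and Corollary~\ref{cor:up} give $R_\A\in\AFW$. Put $R=\AF_1\cap R_\A$ and $L={}^\lift R$. The class $R$ is defined by lifting against the cofibrations of $M_1$ and the morphisms $\varnothing\to N$ with $N\in\A$, so $R=L^\lift$.

Given $f\colon X\to Y$, factor $(f,q_Y)$ in $M_1$ as a cofibration $j$ followed by an acyclic fibration $p$. This writes $f$ as
\[X\xrightarrow{\ \iota\ }X\sqcup QY\xrightarrow{\ j\ }E\xrightarrow{\ p\ }Y.\]
Here $j\iota\in L$, and $p\in R$ because $q_Y$ factors through $p$. So $(L,R)$ is a weak factorization system with $R\subseteq\W$.

Starting from any object, take a fibrant replacement $Z'$ in $M_2$ and then a fibrant replacement $Z'\to Z$ in $M_1$. By Theorem~\ref{thm:recognition}, it suffices to show that $Z$ is $L$-fibrant. Let $f\colon X\to Y$ lie in $L\cap\W$ and let $u\colon X\to Z$. Write $f=pj\iota$ as above. Lifting $f$ against $p$ gives $r\colon Y\to E$ with $rf=j\iota$. By decomposability $j\in\W$, so $j$ is an acyclic cofibration of $M_1$. The zigzag
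\[QY\longrightarrow Y\xleftarrow{\ f\ }X\xrightarrow{\ u\ }Z\longleftarrow Z'\]
shows that $QY\preceq Z'$. Applying \eqref{eq:rigid} in $M_2$ gives a morphism $v\colon QY\to Z'\to Z$. Since $Z$ is fibrant in $M_1$, there is $e\colon E\to Z$ with $ej=(u,v)$. Then $erf=ej\iota=u$, as required.
\end{proof}

On a lattice we can say exactly when the interval theorem of \cite{MORSVZ} survives.

\begin{theorem}\label{thm:interval}
Let $\W$ be a weak equivalence set on a lattice $P$.
\begin{enumerate}
\item $\AFW$ has a greatest element if and only if \textup{(Min)} holds. It is then $\T$.
\item $\AFW$ has a least element if and only if \textup{(Max)} holds. It is then $\K^\lift\cap\W$.
\item If both hold, $\AFW$ consists of the right classes $R$ with $\K^\lift\cap\W\subseteq R\subseteq\T$. Under DCC, these are all the transfer systems in that range.
\end{enumerate}
\end{theorem}

\begin{proof}
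Every member of $\AFW$ is a transfer system in $\W$, so it lies in $\T$. We claim that each arrow $x\to y$ of $\T$ lies in some member. Let $\A$ be the class of cofibrant objects of a model structure with weak equivalences $\W$, and put
\[\A'=\{n\in\A\mid n\le y\text{ implies }n\le x\}.\]
We check that $\A'$ is a covering class. Let $z\in P$. If $Qz\not\le y$, then $Qz\in\A'$ and we use $Qz\to z$. If $Qz\le y$, we use
\[Q(Qz\wedge x)\to Qz\wedge x\to Qz\to z.\]
Its source is in $\A'$, and it lies in $\W$ because the middle arrow is a pullback of $x\to y$. Any $n\in\A'$ with $n\le z$ satisfies $n\le Qz\le y$, hence $n\le x$, hence $n\le Q(Qz\wedge x)$. So $\A'$ is a covering class. Now $R_{\A'}$ contains $R_\A$, so it belongs to $\AFW$ by Corollary~\ref{cor:up}. It contains $x\to y$, which proves the claim.

A greatest element of $\AFW$ must therefore be $\T$. In that model structure the cofibrant replacement of $x$ is $x_\flat$, by lifting, so (Min) holds. Conversely, under (Min) the set $\T(x,y)$ has least element $x\vee y_\flat$, since $\T$ is decomposable. Then $\T\in\AFW$ by Lemma~\ref{lem:right} and Corollary~\ref{cor:up}. This proves (1).

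A model structure has the least class of acyclic fibrations exactly when it has the greatest class of acyclic cofibrations. So (2) follows from (1) applied to $P^{\mathrm{op}}$. Part (3) follows from Corollary~\ref{cor:up} and Lemma~\ref{lem:right}.
\end{proof}

\section{Weak Equivalence Sets on Arbitrary Categories}\label{sec:we}

We now determine when $\AFW$ is nonempty. The first step is to read condition (F) in the lattice $P$. This needs an argument, since $\C\to P$ need not preserve pushouts or pullbacks.

\begin{lemma}\label{lem:F}
Condition \textup{(F)} holds in $\C$ if and only if $\W=\T\circ\K$ in $P$.
\end{lemma}

\begin{proof}
For any object $Z$, the morphism $i\sqcup 1_Z$ is a pushout of $i$ and $p\times1_Z$ is a pullback of $p$. So a factorization as in (F) maps to one in $\T\circ\K$.

Conversely, let $f\colon X\to Y$ lie in $\W$, and choose $M$ such that $X\le M$ is in $\K$ and $M\le Y$ is in $\T$. Factor $f$ as
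\[X\xrightarrow{\ i\ }X\sqcup(M\times Y)\xrightarrow{\ p=(f,\mathrm{pr})\ }Y.\]
The pushout of $i$ along $X\to Z$ has image $X\vee Z\to M\vee Z$ in $P$, so it lies in $\W$. Given $Z\to Y$, the projection $M\times Z\to Z$ has image $M\wedge Z\to Y\wedge Z$, so it lies in $\W$. It factors through the pullback of $p$ to $Z$, which is therefore in $\W$ too.
\end{proof}

\begin{definition}
An element $c\in P$ is \emph{central} if every arrow of $\W$ with source $c$ lies in $\T$ and every arrow of $\W$ with target $c$ lies in $\K$. A \emph{central section} is a map $s\colon H\to P$ such that $s(h)$ is a central element of the component $h$, and $h\preceq k$ implies $s(h)\le s(k)$.
\end{definition}

The next three lemmas take place in $P$.

\begin{lemma}\label{lem:central}
If $c$ is central and $x\sim c$, then $(x\wedge c\to x)\in\T$ and $(x\to x\vee c)\in\K$. If every component contains a central element, then \textup{(F)} holds.
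\end{lemma}

\begin{proof}
Let $U$ be the set of $x$ with $(x\wedge c\to x\vee c)\in\W$. It contains $c$. Suppose $x\in U$ and $(x\to y)\in\W$. The arrows $x\wedge c\to y$ and $x\wedge c\to c$ lie in $\W$ and factor through $y\wedge c$. So $y\wedge c\to y$ and $y\wedge c\to c$ lie in $\W$. The latter is in $\K$ by centrality, and joining it with $y$ gives $(y\to y\vee c)\in\W$. Hence $y\in U$. Dually, $x\in U$ and $(y\to x)\in\W$ imply $y\in U$.

Thus $U$ contains every $x\sim c$. For such $x$, the arrow $c\to x\vee c$ lies in $\W$ and hence in $\T$. Meeting it with $x$ gives $(x\wedge c\to x)\in\T$. The other assertion is dual.

Now let $(x\to y)\in\W$, let $c\sim x$ be central, and put $m=y\wedge(x\vee c)$. Then $x\le m\le x\vee c$ and $y\wedge c\le m\le y$. Decomposability gives $(x\to m)\in\K$ and $(m\to y)\in\T$.
\end{proof}

\begin{lemma}\label{lem:star}
An element $c$ is central if, for all $x\in P$,
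\begin{equation}\label{eq:star}
x\preceq c\ \Rightarrow\ (x\wedge c\to x)\in\W
\qquad\text{and}\qquad
c\preceq x\ \Rightarrow\ (x\to x\vee c)\in\W. \tag{$*$}
\end{equation}
If \textup{(F)} holds, then every central element satisfies \eqref{eq:star}.
\end{lemma}

\begin{proof}
By duality we need only treat one half of each statement. Assume \eqref{eq:star} and let $(c\to y)\in\W$. For any $z$ we have $y\wedge z\preceq c$, so $(c\wedge z\to y\wedge z)\in\W$. Hence $(c\to y)\in\T$.

Now assume (F), let $c$ be central, and put $U=\{x\mid(x\wedge c\to x)\in\T\}$. This set contains $c$ and is closed downward. To see that it contains every $x\preceq c$, it remains to show that $x\in U$ and $(x\to y)\in\W$ imply $y\in U$. The arrow $x\wedge c\to y$ lies in $\W$, so it factors as $(x\wedge c\to m)\in\K$ followed by $(m\to y)\in\T$. Joining the first factor with $c$ shows that $c\to c\vee m$ lies in $\W$, and hence in $\T$. Meeting with $m$ gives $(c\wedge m\to m)\in\T$. So $(c\wedge m\to y)\in\T$, and this arrow factors through $c\wedge y$. Therefore $y\in U$.
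\end{proof}

\begin{lemma}\label{lem:meet}
Suppose every component contains a central element.
\begin{enumerate}
\item If $c\preceq d$ are central, then $c\wedge d$ and $c\vee d$ are central, $c\wedge d\sim c$, and $c\vee d\sim d$.
\item The preorder $H$ is a lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:central} and~\ref{lem:star}, centrality is equivalent to \eqref{eq:star}.

(1) Put $e=c\wedge d$. Then $(e\to c)\in\W$ by \eqref{eq:star} for $d$. If $x\preceq e$, then $x\preceq c$ and $x\wedge c\preceq d$, so both arrows $x\wedge e\to x\wedge c\to x$ lie in $\W$. If $e\preceq x$, then $c\preceq x$, so $(x\to x\vee c)\in\W$ and hence $(x\to x\vee e)\in\W$. Thus $e$ is central. The case of $c\vee d$ is dual.

(2) Let $c$ and $d$ be central. If $c\preceq d\preceq c$, then $c\sim c\wedge d\sim d$ by (1), so $H$ is a poset. If $c,d\preceq x$, then $x\to x\vee c\to x\vee c\vee d$ lies in $\W$ by \eqref{eq:star}, so $c\vee d\preceq x$. Hence the component of $c\vee d$ is the join of those of $c$ and $d$. Meets are dual, and the components of $0$ and $1$ are bounds.
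\end{proof}

We can now prove the general characterization. A central section chooses objects of $\C$ but no morphisms between them, so it does not give a functor on $\C$. The results of Section~\ref{sec:wfs} allow us to do without one.

\begin{theorem}\label{thm:main}
Let $\C$ have finite limits and colimits, and let $\W$ be a wide decomposable subcategory. The following are equivalent.
\begin{enumerate}
\item $\W$ is a weak equivalence set on $\C$.
\item $\W$ is a weak equivalence set on $P(\C)$.
\item There is a central section.
\end{enumerate}
In this case $\Ho(\C)$ is equivalent to the lattice $H$.
\end{theorem}

\begin{proof}
Condition (3) involves only $P$, and $P(P)=P$. So it suffices to show that (1) and (3) are equivalent.

Assume (1), and let $c$ be an object that is both cofibrant and fibrant. If $X\preceq c$ and $QX\to X$ is a cofibrant replacement, then \eqref{eq:rigid} gives $QX\le X\wedge c\le X$. Hence $(X\wedge c\to X)\in\W$. Together with the dual argument and Lemma~\ref{lem:star}, this shows that $c$ is central. Every component contains such an object, and by \eqref{eq:rigid} any choice of them is order-preserving.

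Assume (3), with central section $s$. For each object $Y$, let $SY$ be an object representing the value of $s$ on the component of $Y$, chosen to depend only on that component. Put
\[\A=\{N\mid N\le SN\},\qquad QY=Y\times SY.\]
The projection $q_Y\colon QY\to Y$ lies in $\W$ by Lemma~\ref{lem:central}. Hence $SQY=SY$ and $QY\in\A$. Given $N\to Y$ with $N\in\A$, we have $N\le SN\le SY$, so the morphism factors through $q_Y$. Thus $\A$ is a covering class, and Lemma~\ref{lem:cover} gives a weak factorization system $(L,R_\A)$ with $R_\A\subseteq\W$.

For an object $V$, put $Z=V\sqcup SV$. The inclusion $V\to Z$ lies in $\W$ by Lemma~\ref{lem:central}, so $SZ=SV\le Z$. We show that $Z$ is $L$-fibrant. Let $f\colon X\to Y$ lie in $L\cap\W$ and let $u\colon X\to Z$. Lifting $f$ against $(f,q_Y)\in R_\A$ gives $r\colon Y\to X\sqcup QY$ with $rf=\iota$. Since
\[QY\le SY=SX\le SZ\le Z,\]
there is a morphism $v\colon QY\to Z$. Then $(u,v)\,r\,f=u$, as required. Theorem~\ref{thm:recognition} now gives (1).

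The last assertion follows from Remark~\ref{rem:preorder} and Lemma~\ref{lem:meet}.
\end{proof}

The rest of the section shows when the requirement of an order-preserving choice can be dropped.

\begin{lemma}\label{lem:least}
Assume \textup{(F)} and \textup{(Min)}. Suppose that each component contains an element $d$ such that every arrow of $\W$ with source $d$ lies in $\T$. Then there is a central section.
\end{lemma}

\begin{proof}
We show that $c=d_\flat$ is the least central element of its component. Let $(y\to c)\in\W$, and factor it as $(y\to m)\in\K$ followed by $(m\to c)\in\T$. Then $(m\to d)\in\T$, so $m=c$ and $(y\to c)\in\K$.

Next let $(c\to y)\in\W$, and factor it as $(c\to m)\in\K$ followed by $(m\to y)\in\T$. Then $d\to d\vee m$ lies in $\W$, hence in $\T$. So $(c\to d\vee m)\in\T$, and decomposability gives $(c\to m)\in\T$. Thus $(c\to y)\in\T$, and $c$ is central.

If $e\sim c$ is central, then $(c\wedge e\to c)\in\T$ by Lemma~\ref{lem:central}. Minimality of $d_\flat$ gives $c\le e$. So every component $h$ has a least central element $s(h)$. If $h\preceq k$, then $s(h)\wedge s(k)$ is a central element of $h$ by Lemma~\ref{lem:meet}, and therefore $s(h)\le s(k)$.
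\end{proof}

\begin{theorem}\label{thm:F}
Suppose \textup{(Min)} and \textup{(Max)} hold, as they do when $\W$ satisfies DCC and ACC. Then $\W$ is a weak equivalence set on $\C$ if and only if it satisfies \textup{(F)}.
\end{theorem}

\begin{proof}
In a model structure, a weak equivalence is an acyclic cofibration followed by an acyclic fibration, which gives (F). Conversely assume (F), let $x\in P$, and put $d=x^\sharp$. The only arrow of $\K$ with source $d$ is the identity. By Lemma~\ref{lem:F}, every arrow of $\W$ with source $d$ therefore lies in $\T$. Apply Lemma~\ref{lem:least} and Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
On a finite lattice every arrow is a composite of covering relations. Since $\K$ and $\T$ are decomposable subcategories, (F) is then the same as \cite[Condition 5.4]{MORSVZ}. So Theorems~\ref{thm:F} and~\ref{thm:interval} contain the two main theorems of that paper.
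\end{remark}

Without chain conditions, the relevant hypothesis is on $H$.

\begin{definition}[\cite{FN78}]
A poset $H$ has the \emph{Freese--Nation property} if there are finite subsets $\varphi(h)\subseteq H$, for $h\in H$, such that whenever $h\preceq k$ some $e\in\varphi(h)\cap\varphi(k)$ satisfies $h\preceq e\preceq k$.
\end{definition}

A countable poset $\{h_0,h_1,\dots\}$ has this property, with $\varphi(h_n)=\{h_0,\dots,h_n\}$. So do free lattices of any cardinality, as we recall in the proof of Proposition~\ref{prop:sharp}.

\begin{theorem}\label{thm:local}
Suppose that \textup{(Min)} holds, or \textup{(Max)} holds, or $H$ is a poset with the Freese--Nation property. Then $\W$ is a weak equivalence set on $\C$ if and only if every component contains a central element.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, the condition is necessary, and for sufficiency we must construct a central section. Under (Min) this follows from Lemmas~\ref{lem:central} and~\ref{lem:least}. The case of (Max) is dual.

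Let $\varphi$ witness the Freese--Nation property. Call $A\subseteq H$ \emph{closed} if $\varphi(a)\subseteq A$ for all $a\in A$. By Zorn's lemma there is a maximal pair $(A,s)$ with $A$ closed and $s$ an order-preserving choice of central elements on $A$. Suppose $A\neq H$. Iterating $\varphi$ on an element outside $A$ gives an at most countable closed set $\{h_0,h_1,\dots\}\not\subseteq A$. Its union with $A$ is closed. We extend $s$ to this union one element at a time, contradicting maximality.

Suppose $s$ is defined on $B=A\cup\{h_0,\dots,h_{n-1}\}$ and $h=h_n\notin B$. Consider the finite set
\[E=(\varphi(h)\cap A)\cup\{h_0,\dots,h_{n-1}\}\subseteq B,\]
and let $E^-$ and $E^+$ consist of its elements below and above $h$. Every $b\in B$ below $h$ lies below an element of $E^-$. This is clear if $b=h_i$ with $i<n$, and for $b\in A$ it follows from $\varphi(b)\cap\varphi(h)\subseteq E$. Dually, every $b\in B$ above $h$ lies above an element of $E^+$.

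Choose a central element $c$ of $h$ and put
\[s(h)=\Bigl(c\wedge\bigwedge_{e\in E^+}s(e)\Bigr)\vee\bigvee_{e\in E^-}s(e).\]
Repeated use of Lemma~\ref{lem:meet}(1) shows that $s(h)$ is a central element of $h$. It lies above $s(e)$ for $e\in E^-$. It lies below $s(e')$ for $e'\in E^+$, because $s(e)\le s(e')$ for all $e\in E^-$. Hence the extension to $B\cup\{h\}$ is order-preserving.
\end{proof}

\section{Examples and Sharpness}\label{sec:examples}

In this section we apply the criteria to a category that is not a preorder, and then show that our hypotheses and bounds are needed. The following observation is used several times.

\begin{lemma}\label{lem:congruence}
Let $\pi\colon P\to D$ be a surjective lattice homomorphism, and let $\W$ consist of the arrows $x\to y$ with $\pi x=\pi y$. Then $\W$ is wide and decomposable, every element is central, and $\pi$ identifies $H$ with $D$.
\end{lemma}

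\begin{proof}
Decomposability holds because $\pi$ preserves order. Since $\pi$ preserves meets and joins, $\T=\K=\W$. The zigzag $x\leftarrow x\wedge y\to y$ shows that $\pi x\le\pi y$ implies $x\preceq y$ and that $\pi x=\pi y$ implies $x\sim y$. The converses are clear.
\end{proof}

\subsection{Model structures on finite graphs}
Let $\C$ be the category of finite graphs with loops allowed, that is, finite sets with a symmetric relation. A graph with a loop has chromatic and fractional chromatic number $\infty$.

\begin{proposition}
The homomorphisms between graphs of equal chromatic number form a weak equivalence set on $\C$. So do the homomorphisms between graphs of equal fractional chromatic number.
\end{proposition}

\begin{proof}
Both invariants are order-preserving on $P(\C)$, so both classes are wide and decomposable.

For the chromatic number $\chi$, let $K_n$ be the complete graph on $n\ge0$ vertices and $K_\infty$ the terminal graph. Each $X$ has a morphism in $\W$ to $K_{\chi(X)}$, and $X\preceq Y$ implies $\chi(X)\le\chi(Y)$. If $X\preceq K_n$, then $X\le K_n$, so $X\wedge K_n=X$ in $P$. If $K_n\preceq X$, then $\chi(X\sqcup K_n)=\chi(X)$. By Lemma~\ref{lem:star}, the chain $K_0\le K_1\le\dots\le K_\infty$ is a central section, and Theorem~\ref{thm:main} applies.

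The fractional chromatic number $\chi_f$ sends disjoint unions to maxima. Zhu \cite{Zhu} proved that $\chi_f(X\times Y)=\min\{\chi_f(X),\chi_f(Y)\}$ for finite loopless graphs, and this is clear when a factor is empty or has a loop. So $\chi_f$ is a lattice homomorphism onto a countable chain. Apply Lemma~\ref{lem:congruence} and Theorem~\ref{thm:local}.
\end{proof}

\subsection{Limits of the criteria}
Condition (F) is not sufficient in general, even on complete distributive lattices.

\begin{example}\label{ex:onechain}
Let $P$ consist of the finite subsets of $\mathbb N$ together with $\mathbb N$. Let $\W$ consist of the identities and the inclusions between nonempty finite sets. Then $\K=\W$, so (F) holds, and so does DCC. However, no nonempty finite set $c$ is central. Indeed, for $n\notin c$, meeting $c\to c\cup\{n\}$ with $\{n\}$ gives $\emptyset\to\{n\}$, which is not in $\W$. So $\W$ is not a weak equivalence set. The opposite lattice gives an example with ACC.
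\end{example}

\begin{example}
Let $P$ be the power set of $\mathbb N$, and let $\W$ consist of the inclusions with finite difference. By Lemma~\ref{lem:congruence} every element is central, and $H=P/\mathrm{fin}$. The usual diagonal argument gives a strictly increasing chain of type $\omega_1$ in $H$, while $P$ has no such chain. So there is no central section, and $\W$ is not a weak equivalence set.
\end{example}

The failure in the second example occurs over every lattice not covered by Theorem~\ref{thm:local}. The lattice-theoretic content of the next proof is due to Freese and Nation \cite{FN78,FN15}, and we include it for completeness.

\begin{proposition}\label{prop:sharp}
For a lattice $D$, the following are equivalent.
\begin{enumerate}
\item $D$ has the Freese--Nation property.
\item For every pair $(\C,\W)$ with $H\cong D$ in which each component contains a central element, $\W$ is a weak equivalence set.
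\end{enumerate}
\end{proposition}

\begin{proof}
Theorem~\ref{thm:local} shows that (1) implies (2). Assume (2). Let $P$ be the free bounded lattice on the set $D$, with its canonical surjection $\pi\colon P\to D$. By Lemma~\ref{lem:congruence} and Theorem~\ref{thm:main}, $\pi$ has an order-preserving section $s$.

For each $u\in P$, choose a term $t_u$ in the generators and $0,1,\wedge,\vee$ that represents $u$. Let $\psi(u)$ be the finite set of values of those terms that have no more symbols than $t_u$ and use only generators occurring in $t_u$. Let $u\le v$. If $t_u$ is no longer than $t_v$, let $\theta$ be the endomorphism that fixes the generators in $t_v$ and sends the others to $1$. Then $u\le\theta u\le\theta v=v$ and $\theta u\in\psi(u)\cap\psi(v)$. Otherwise, sending the generators outside $t_u$ to $0$ and taking the image of $v$ gives such an element. So $\psi$ witnesses the Freese--Nation property for $P$. Then $h\mapsto\pi(\psi(s(h)))$ witnesses it for $D$.
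\end{proof}

\subsection{Zigzags of length three}
We end by showing that Theorem~\ref{thm:zigzag} cannot be shortened.

\begin{proposition}\label{prop:three}
Let $P=\mathbb Z\cup\{\pm\infty\}$, and let $\W$ consist of the identities and all arrows between integers. Then $\AFW$ has two members with no common upper bound and no common lower bound. In particular, they are not joined by a zigzag of two inclusions in $\AFW$.
\end{proposition}

\begin{proof}
Let $R_1$ consist of the identities, the arrows $2n\to2n+1$ for $n\in\mathbb Z$, and the arrows $2n\to y$ for integers $0\le2n\le y$. This is a transfer system in $\W$, and each element is the target of finitely many of its arrows. By Lemma~\ref{lem:right} it is a right class. Put $L={}^\lift R_1$.

The elements $\pm\infty$ are clearly $L$-fibrant. So is each $2n\ge0$: an arrow $a\to b$ of $\W$ with $a\le2n<b$ fails to lift against $(2n\to b)\in R_1$, so it is not in $L$. Theorem~\ref{thm:recognition} gives $R_1\in\AFW$. Also $(2n-1\to2n)\in L$ for all $n$, because no nonidentity arrow of $R_1$ has odd source.

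Let $R_2\in\AFW$ be the translate of $R_1$ by $1$. Each arrow $m\to m+1$ is then an acyclic fibration in one of the two model structures and an acyclic cofibration in the other. Let $R\in\AFW$. If $R\supseteq R_1\cup R_2$, every arrow $m-1\to m$ is an acyclic fibration for $R$, so no integer is cofibrant. If $R\subseteq R_1\cap R_2$, every arrow $m\to m+1$ is an acyclic cofibration for $R$, so no integer is fibrant. Both are impossible, since the cofibrant and fibrant replacements of an integer are integers.
\end{proof}

\begin{remark}
In particular $R_1\cap R_2\notin\AFW$, although $P$ is complete. So the statement about intersecting acyclic fibrations in an arbitrary bicomplete category, as quoted in \cite[Remark 4.14]{MORSVZ}, needs further hypotheses. The results of that paper on finite lattices do not depend on it.
\end{remark}

\end{document}
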